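# Routing Single Photons from Many Trapped Ions Through Asymptotically the Fewest Interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract**

**A trapped-ion quantum network must steer photons between arbitrary nodes, and every switch along the way adds loss that cannot be amplified away. Ion photons have been routed through a single integrated Mach-Zehnder interferometer. The shallowest designs known to us for extending this to N ions send each photon through 2 log₂N − 1 interferometers for arbitrary routing, or log₂N for arbitrary pairwise Bell measurements. Here we prove that both numbers can be halved asymptotically. A randomly wired stack of butterfly circuits realizes every permutation with log₂N + 2 log₂log₂N + O(1) interferometers per photon. A folded version realizes every pairing with ½ log₂N + log₂log₂N + O(1). We also prove that no network of 2×2 switches, however large, improves the first or second term of either expression. The results are theoretical. Our constants give an advantage from 4096 ports onward, at the cost of more components.**

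## Introduction

Modular trapped-ion processors become entangled when photons from two modules meet at a Bell-state analyzer. Architectures of this kind rely on an optical switch to choose which modules are linked (*1*, *2*). In two-photon heralding both photons must survive the switch, so its transmission enters the entanglement rate twice.

Integrated photonics supplies the building block. Saha et al. routed frequency-converted photons from a barium ion between the two outputs of a silicon nitride Mach-Zehnder interferometer (MZI) with 31% transmission. They proposed N×N cross-connects and Bell-state analysis as extensions (*3*). Zhao et al. have since switched polarization-entangled photons on lithium niobate, and identify the loss accumulated over many MZIs as a major obstacle at large port counts (*4*).

That loss is set by the depth, the number of MZIs a photon traverses. Write N = 2ⁿ. The Beneš network realizes all permutations with depth 2n − 1 (*5*), and the switch-and-select network has depth 2n (*6*). A stack of identical butterfly circuits needs 2^⌊n/2⌋ copies (*7*), so selecting a copy at both ends brings its depth back to at least 2n − 1. Pairing photons is an easier task, studied by Drost et al. (*8*) and, for planar circuits, by Koyama et al. (*9*). Liu et al. accomplish it with n stages (*10*). We know of no design that improves on the leading terms 2n and n for these two tasks.

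In this work, we halve both leading terms and determine the optimal depth to second order. We keep the butterfly stack of (*7*) but connect the ions to each copy in an independent random order. Then O(log N) copies suffice for all permutations. Our lower bound shows that the stages spent selecting among them are essentially unavoidable.

Random wiring has a long history in switching theory (*11*, *12*), and the use of a few random routes per request also appears in (*13*). The closest antecedent is the result of Pippenger and Yao that k stages and O(N^(1+1/k)(log N)^(1/k)) crosspoints suffice for all permutations (*11*). Replacing their high-degree nodes by small butterflies would suggest a depth with leading term near n. We have not seen that consequence stated, and it supplies neither the second-order term nor its lower bound.

## Results

We consider feed-forward networks of MZIs, each set to its bar or cross state. Ports may be left unused, and the connections between MZIs are arbitrary. Each MZI has transmission η, and we neglect loss in the connections. A route through d MZIs therefore has transmission ηᵈ. Throughout, log means log₂.

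A *cross-connect* has N inputs and N outputs and can realize every bijection between them. A *Bell router* has N inputs and any number of two-port Bell-state analyzers. For every partition of its inputs into pairs, it can simultaneously deliver each pair to the two ports of one analyzer. A network has depth at most d if every such task can be done with no photon traversing more than d MZIs. Let D(N) and B(N) be the smallest depths of a cross-connect and a Bell router.

Figure 1 shows our cross-connect. It contains p butterflies, which we call planes, each with m stages and M = 2ᵐ > N ports per side. Every input feeds a 1×p tree of MZIs, and every output is fed by a p×1 tree. In each plane, the N input trees attach to N distinct input ports chosen uniformly at random, and the output trees attach likewise. All 2p assignments are independent and are fixed at fabrication. The depth is d = m + 2 log p.

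```
                     ┌─ random ─ plane 1 ─ random ─┐
input ── 1×p tree ───┼─   ...      ...       ...  ─┼─── p×1 tree ── output
                     └─ random ─ plane p ─ random ─┘
        log p stages             m stages              log p stages
```

**Fig. 1 Layout of the cross-connect.** *One of the N inputs and one of the N outputs are shown. The planes are shared by all of them.*

**Theorem 1 (cross-connect).** *Let p ≥ 4 be a power of two, and define*

$$\theta=\frac{e^3p^2N}{4}\left[\frac{N}{pM}\left(m-2+\frac2M\right)\right]^{p-2}\left(1-\frac NM\right)^{-p}.\tag{1}$$

*If θ < 1/2, then with probability at least 1 − θ/(1 − θ) the wiring realizes all N! permutations. In particular, for n ≥ 5,*

$$D(2^n)\le n+2\lceil\log n\rceil+4,$$

*and a random wiring of this depth works with probability at least 1 − 1/N.*

The probability refers only to the one-time choice of wiring. A good wiring never blocks a permutation.

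To obtain a Bell router, we cut the cross-connect across its middle and place an analyzer on every cut waveguide. Photons then enter from both ends, and each traverses only half of the circuit.

**Theorem 2 (Bell router).** *A cross-connect with N ports arranged in d stages gives a Bell router for 2N ions with depth 1 + ⌈d/2⌉. In particular, for n ≥ 6,*

$$B(2^n)\le\lfloor n/2\rfloor+\lceil\log n\rceil+3.$$

Table 1 lists finite cases obtained by substitution in Eq. (1). The Beneš recursion doubles the port count of any cross-connect for two more stages (*5*). The first row therefore implies a strict improvement on depth 2n − 1 for every n ≥ 12, and on pairing depth n for every n ≥ 13.

| Ports N | m | log θ | Beneš depth | **Our depth** | Ions 2N | Pairing depth in (*10*) | **Our pairing depth** |
|---|---|---|---|---|---|---|---|
| 2¹² | 14 | < −4.8 | 23 | **22** | 2¹³ | 13 | **12** |
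| 2¹⁵ | 18 | < −13.5 | 29 | **26** | 2¹⁶ | 16 | **14** |
| 2¹⁹ | 22 | < −5.0 | 37 | **30** | 2²⁰ | 20 | **16** |

**Table 1 Interferometers traversed per photon.** *All rows use p = 16 planes. In each row, more than 96% of wirings work.*

To express these depths as transmissions, put κ = log(1/η). An n-stage Bell router transmits a photon pair with probability N^(−2κ). Ours transmits it with probability at least η⁸(N log²N)^(−κ). The exponent with which switching loss suppresses the heralding probability is thus halved. The same holds for single-photon transmission through the cross-connect.

No arrangement of 2×2 switches does substantially better.

**Theorem 3 (optimality).** *There is a constant c such that, for all n ≥ 2,*

$$D(2^n)\ge n+2\log n-3\log\log n-c,\qquad B(2^n)\ge \tfrac n2+\log n-\tfrac32\log\log n-c.$$

Together, the three theorems give

$$\boxed{D(N)=\log N+(2+o(1))\log\log N,\qquad B(N)=\tfrac12\log N+(1+o(1))\log\log N.}$$

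Roughly, the two factors of log N behind the second term have separate origins. A shallow circuit needs about log N alternative routes per request to escape bottlenecks. It also needs about log N waveguides per photon to keep those routes from colliding.

Theorem 1 shows that switch settings exist. A constant number of additional stages makes them efficiently computable.

**Theorem 4 (programming).** *Let n ≥ 5, m = n + 40 and p = 2^(⌈log n⌉+5). With probability at least 1 − 2^(1−p), the wiring has the following property. For every permutation, a randomized algorithm running in time polynomial in N finds the switch settings with probability at least 1 − 1/N.*

## Discussion

In summary, we have determined to second order how many interferometers a photon must traverse when the two-port router of (*3*) is extended to N ions. The resulting switching loss in decibels is asymptotically half that of the earlier designs, for any fixed η < 1.

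This is an improvement in architecture. We report no measurement or simulation, and we do not improve the transmission of an individual MZI. The model also assumes clean bar and cross states. The extinction ratios of 10.2 dB and 7.6 dB in (*3*) would call for better couplers or compound interferometers (*14*), which change η but not the switch counts. Our wiring, like that of the Beneš network, is nonplanar. It suits fiber-linked or multilayer circuits, and crossing loss would have to be added for a single-layer chip.

The lower depth costs hardware: O(N log²N) MZIs and, for the Bell router, O(N log N) analyzers. At 4096 ports, saving one stage takes about 42 times as many MZIs as the Beneš network, so the benefit lies well beyond present system sizes. Some overhead is necessary. We show below that a staged cross-connect of depth n + O(log n) needs Ω(Nn/log²n) waveguides in its widest layer, and ours has O(Nn). Spare analyzers are also needed. An analyzer can be reached by at most 2^(d+1) ions, and if that is at most N/2, some pairing leaves it idle. A router with only N/2 analyzers therefore has depth at least n − 1.

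It remains open to close the gap of order log log log N and to give an explicit wiring. Fast programming with the constants of Table 1 is also open, since those of Theorem 4 are much larger.

## Materials and Methods

### Conflicts within a plane

Label the waveguides of a butterfly by m-bit strings. Stage j joins labels that differ only in bit j. After that stage, the unique route from port u to port v occupies the label $v_1\dots v_ju_{j+1}\dots u_m$.

Two routes *conflict* if they share a waveguide segment. Fix (u, v), and consider u′ ≠ u and v′ ≠ v. There are $2^{j-1}$ strings u′ whose last difference from u is at position j. For such a u′, the routes conflict exactly when v′ agrees with v in its first j bits. The number of conflicting port pairs is therefore

$$\Gamma=\sum_{j=1}^m2^{j-1}(2^{m-j}-1)=\frac{(m-2)M}{2}+1.\tag{2}$$

A *request* is an input–output pair. In the upper-bound proofs, a set of requests always has distinct inputs and distinct outputs. Each request has p *candidate* routes, one per plane. The trees are private to a request, so candidates of different requests can conflict only within a common plane. Conflict-free routes determine valid switch settings, because two routes through one MZI use different inputs and different outputs.

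### Proof of Theorem 1

We use Haxell's theorem (*15*), stated as Theorem 2 in (*16*). Let the vertices of a graph be partitioned into classes, with no edge inside a class. Suppose no independent set contains a vertex from every class. Then, for some k, there are k classes and a set Q of at most 2(k − 1) of their vertices such that every vertex in those classes has a neighbor in Q.

Take candidates as vertices, requests as classes, and conflicts between different requests as edges. If some permutation is blocked, we obtain a set S of k requests and a set Q of their candidates. Enlarge Q to exactly 2k candidates. Every candidate of S outside Q still conflicts with Q. We regard Q as a subset of S × {1, …, p}, so that (S, Q) is specified independently of the wiring. The number of such pairs is

$$\binom Nk^2k!\binom{kp}{2k}\le\left[\frac{eN^2}{k}\left(\frac{ep}{2}\right)^2\right]^k.\tag{3}$$

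Fix (S, Q), and consider a plane containing q members of Q. Condition on their ports. The other k − q requests have $\prod_{i=q}^{k-1}(M-i)^2$ equally likely port assignments in this plane. At most $(q\Gamma)^{k-q}$ assignments make them all conflict with Q. Pairing the factors i and k − 1 − i gives

$$\prod_{i=0}^{k-1}(1-i/M)^2\ge(1-N/M)^k.$$

The probability that they all conflict with Q is thus at most $(q\Gamma/M^2)^{k-q}(1-N/M)^{-k}$. It is zero if q = 0.

The planes are independent, and q averages 2k/p over them. The function $(k-q)\ln(q\Gamma/M^2)$ has second derivative −1/q − k/q² and is concave. By Jensen's inequality, the probability for all planes together is at most

$$\left[\left(\frac{2k\Gamma}{pM^2}\right)^{p-2}\left(1-\frac NM\right)^{-p}\right]^k.\tag{4}$$

The product of the brackets in Eqs. (3) and (4) is proportional to $k^{p-3}$ and equals θ at k = N. The probability that any permutation is blocked is therefore at most $\sum_{k\ge1}\theta^k=\theta/(1-\theta)$.

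For the general bound, take m = n + 2 and p = 2^(⌈log n⌉+1). Then p ≥ max(2n, 16), and the bracket in Eq. (1) is at most 1/7. Hence

$$\log\theta\le\frac p2+2.33+2\log p-2.807(p-2)+0.416p\le-\frac p2-1.$$

So θ ≤ 1/(2N), and the depth m + 2 log p is as claimed. ∎

### Proof of Theorem 2

Cut every waveguide after stage ⌈d/2⌉, and attach its two ends to an analyzer. The remaining stages are traversed backward, since a reversed MZI is still a 2×2 switch. Group the 2N ions into N fixed couples. Couple i enters one extra MZI, whose outputs lead to input i and output i of the original cross-connect.

We now apply the two-coloring argument familiar from the Beneš network (*5*). The couples and the requested pairs are two perfect matchings, so their union consists of even cycles. Color the ions alternately left and right around each cycle. Set each extra MZI to send its left ion to the input side and its right ion to the output side.

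Every requested pair now has one photon on each side, so the pairs define a permutation. Set the cross-connect to realize it. The two photons of each pair follow one route from opposite ends and reach the two ports of one analyzer. Each traverses at most 1 + ⌈d/2⌉ MZIs. Theorem 1 with 2ⁿ⁻¹ ports gives the stated bound. ∎

### Counting collision-free positions

**Lemma 1.** *Consider k subsets of a set of size W > k, each with at most Δ elements. If ln(eΔ)/Δ ≤ k/(4W), there are at most $\Delta^ke^{-k^2/(4W)}$ ways to choose distinct representatives of the subsets.*

*Proof.* Bregman's theorem bounds the permanent of a square 0–1 matrix with row sums rᵢ by $\prod_i(r_i!)^{1/r_i}$ (*17*). Append W − k rows of ones to the incidence matrix of the subsets. The number of choices is the permanent divided by (W − k)!, so it is at most

$$(\Delta!)^{k/\Delta}\cdot\frac{(W!)^{(W-k)/W}}{(W-k)!}.$$

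Since $\Delta!\le e\Delta(\Delta/e)^\Delta$, the first factor is at most $\Delta^ke^{-k+k^2/(4W)}$. Since $(r!)^{1/r}/r$ decreases with r, the second is at most $[W/(W-k)]^{W-k}$. This is at most $e^{k-k^2/(2W)}$, because −(1 − z) ln(1 − z) ≤ z − z²/2 for 0 ≤ z < 1. ∎

### Lower bound for layered networks

A *layered connector* of length d is a directed graph with layers V₀, …, V_d and edges only from one layer to the next. All in-degrees and out-degrees are at most two, and |V₀| = |V_d| = N. Every bijection from V₀ to V_d must be realizable by vertex-disjoint paths. Put λ = log n.

**Lemma 2.** *For sufficiently large N, every layered connector satisfies $2^d>2^{-26}Nn^2/\lambda^3$.*

*Proof.* Set

$$\varepsilon=2^{-13},\qquad C=\varepsilon n/\lambda^2,\qquad P=\varepsilon n/\lambda,\qquad F=CP,$$

and suppose that 2ᵈ ≤ FN. Each input reaches all N outputs, so d ≥ n. We construct random requests that force many photons onto at most CN vertices per layer, and then show that they cannot fit.

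*Step 1: most pairs have few dim paths.* For v ∈ V_t, let a(v) be $2^{-t}$ times the number of paths from V₀ to v. The sum of a(v) over a layer is at most N.

For any z > 0, at most zN2ᵈ input–output paths contain a vertex with a(v) ≤ z. To see this, split each such path at its last such vertex, say in layer t. For a fixed output, the distinct suffixes, read backward, form a prefix-free set in a binary tree. Kraft's inequality gives $\sum2^{-(d-t)}\le1$ over these suffixes. Each suffix has at most $z2^t$ prefixes, which gives at most z2ᵈ paths per output.

Call a path *dim* if it contains a vertex with a(v) ≤ 1/C, and *bright* otherwise. There are at most PN² dim input–output paths. Call an input–output pair *regular* if it is joined by at most 8P dim paths and by no path containing a vertex with a(v) ≤ 1/(8F). Each condition excludes at most N²/8 pairs, so at least 3N²/4 pairs are regular.

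*Step 2: confine the dim paths to a small bottleneck.* We choose the bottleneck at random, as in lower bounds for dispersers (*18*). Let U be the set of vertices in layer ⌊d/2⌋ with a(v) > 1/(8F), so that |U| ≤ 8FN. Form R ⊆ U by keeping each vertex independently with probability ρ = n⁻³. Then 𝔼|R| ≤ 8N/n.

For a regular pair (x, y), let $K_{xy}\subseteq U$ be the set of vertices at which its dim paths cross that layer. Define

$$\mu(x,y)=\frac{\mathbf 1[K_{xy}\subseteq R]}{N\rho^{|K_{xy}|}},$$

and put μ = 0 for other pairs. For regular pairs, 𝔼μ = 1/N. Since $\rho^{-8P}=N^{24\varepsilon}\le N^{1/8}$, we always have $\mu\le N^{-7/8}$.

The variables μ(x, y) and μ(x, y′) are independent unless $K_{xy}$ and $K_{xy'}$ intersect. For fixed x and y, this happens for at most $8P\,2^{\lceil d/2\rceil}=N^{1/2+o(1)}$ outputs y′. Each covariance is at most $N^{-7/8}/N$. Writing μ(x, Y) for the sum over a set Y of outputs, we obtain

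$$\mathbb E\,\mu(x,Y)\le\frac{|Y|}{N},\qquad \operatorname{Var}\mu(x,Y)\le\frac{|Y|}{N}N^{-3/8+o(1)}.\tag{5}$$

The same bounds hold with inputs and outputs exchanged.

Now set

$$L=\lceil2\lambda\rceil,\qquad J=\lfloor n/(8L)\rfloor,\qquad T=JL\le n/8,\qquad b=F2^{-T}.$$

For v ∈ V_T, let Y_v be the set of outputs reachable from v. Then |Y_v|/N ≤ b. Call an input x *bad* if its row sum exceeds 2, or if μ(x, Y_v) > 2b for some v ∈ V_T reachable from x. Call an output bad if its column sum exceeds 2.

There are at most $2^T$ such vertices v for each x, and $1/b\le2^T$. By Eq. (5) and Chebyshev's inequality, any given input or output is bad with probability at most

$$2^{2T}N^{-3/8+o(1)}\le N^{-1/8+o(1)}.$$

Let ν be μ with all bad rows and columns set to zero. Each row and column sum of μ has second moment at most 2. By the Cauchy–Schwarz inequality, the expected weight removed is o(N). Hence

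$$\mathbb E\Big[\sum_{x,y}\nu(x,y)-\sqrt n\,|R|\Big]\ge\tfrac34N-o(N).$$

Fix an R for which the bracket is at least N/2. We then have four properties:

- The total weight of ν is at least N/2, and its row and column sums are at most 2.
- ν(x, Y_v) ≤ 2b whenever v ∈ V_T is reachable from x.
- If ν(x, y) > 0, every dim path from x to y meets R.
- |R| ≤ 2N/√n, because the total weight is at most 2N.

*Step 3: many requests must use bright paths.* Let each input x independently request output y with probability ν(x, y)/4, and otherwise make no request. Given that x requests y, the probability that no other input does so is at least 1/2. The expected number of such uncontested requests is therefore at least N/16. Their number never exceeds N, so it is at least N/32 with probability at least 1/32.

Uncontested requests extend to a permutation, so they have vertex-disjoint paths. At most |R| = o(N) of these paths are dim. Put k = ⌈N/64⌉. With probability at least 1/32, some k requests have vertex-disjoint bright paths.

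*Step 4: that event is too unlikely.* There are at most (64e)ᵏ ways to choose the k inputs. Bright paths are confined to at most W = ⌈CN⌉ vertices in each layer. In L steps, a path can reach at most $\Delta=2^L\ge n^2$ vertices. Lemma 1 applies, because ln(eΔ)/Δ = O(λ/n²) while k/(4W) is of order λ²/n.

Applying it to J successive blocks of L layers shows that disjoint bright paths from the chosen inputs have at most

$$2^{Tk}e^{-Jk^2/(4W)}$$

possible tuples of positions (v_x) in layer T. These tuples depend only on the graph and the chosen inputs. For a fixed tuple, the probability that every chosen x requests an output in $Y_{v_x}$ is at most (b/2)ᵏ. The event of Step 3 thus has probability at most

$$\left[32eF\,e^{-Jk/(4W)}\right]^k.$$

Here Jk/(4W) = (1 + o(1))λ/(4096ε) = (2 + o(1))λ, and F ≤ n². The bracket is at most $n^{2-2\log e+o(1)}$, which tends to zero. This contradicts Step 3. ∎

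Lemma 1 also gives the width bound quoted in the Discussion. Suppose d = n + O(λ) and every layer has at most W vertices, where we may assume N < W ≤ Nn. Following all N photons through blocks of L layers gives

$$(N/e)^N\le N!\le2^{Nd}e^{-\lfloor d/L\rfloor N^2/(4W)}.$$

Thus ⌊d/L⌋N/(4W) = O(λ), so W = Ω(Nn/λ²).

### Proof of Theorem 3

We unroll an arbitrary cross-connect of depth d into layers. Create a vertex (w, t) for each waveguide segment w and each 1 ≤ t ≤ d, and a vertex (x, 0) for each input x. Join (w, t) to (w′, t + 1) when w enters and w′ leaves the same MZI.

For each output y, add a directed chain $c_{y,1},\dots,c_{y,d+1}$, and join (y, t) to $c_{y,t+1}$. These chains carry photons that arrive early to the final layer. All degrees are at most two, and disjoint routes become vertex-disjoint paths. The result is a layered connector of length d + 1, so Lemma 2 gives the bound on D.

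For a Bell router of depth d, divide the ions into halves X and Y. Unroll the network once with inputs X and once with inputs Y, treating all analyzer ports as outputs. Reverse the second copy. Identify the final vertex of each port in the first copy with that of the other port of the same analyzer in the second.

Every bijection from X to Y is a pairing, so this is a layered connector with N/2 inputs and length 2d + 2. Lemma 2 gives the bound on B. The constant c absorbs the finitely many small values of n. ∎

### Proof of Theorem 4

Here p ≥ max(32n, 256) and m ≤ p. We first show that, with the stated probability, the wiring has the following property.

(★) For every set S of k requests and every set Q of at most 32k of their candidates, fewer than kp/4 candidates of S outside Q conflict with Q.

Fewer than p/8 planes hold more than 256k/p members of Q. A violation therefore gives a set Z of at least kp/8 candidates, outside Q and in the other planes, that all conflict with Q. Reveal the ports of Q first, and then those of Z one candidate at a time. By Eq. (2), each member of Z conflicts with Q with conditional probability at most

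$$\frac{(256N/p)\,\Gamma}{(M-N)^2}\le\frac{256\,mN}{pM}\le2^{-32}.$$

Each of S, Q and Z can be chosen in at most $2^{kp}$ ways. So (★) fails with probability at most $\sum_{k\ge1}2^{3kp-4kp}\le2^{1-p}$.

Assume (★). Call a candidate *heavy in S* if it conflicts with more than p/16 candidates of other requests in S. We claim that every nonempty S contains a request with at least p/2 candidates that are not heavy.

Otherwise, form Q from 32k independent uniform draws among the kp candidates of S. Each heavy candidate conflicts with Q with probability at least 1 − e⁻². Some Q then conflicts with at least (1 − e⁻²)kp/2 − 32k > kp/4 candidates outside itself, contradicting (★).

The algorithm repeatedly removes such a request from the current set and marks p/2 of its non-heavy candidates. It then routes the requests in reverse order of removal. Each request chooses uniformly among its marked candidates that conflict with no route already chosen. The algorithm aborts if fewer than p/4 are available. All steps take polynomial time.

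Number the requests in routing order and fix request j. Let $w_{ij}$ count the conflicts between candidates of an earlier request i and marked candidates of j. The marking rule gives $\sum_{i<j}w_{ij}\le p^2/32$. The route chosen for i lies in one plane, so it blocks at most one marked candidate of j. Conditional on the past, it does so with probability at most $4w_{ij}/p$.

The number H of blocked marked candidates of j therefore satisfies

$$\mathbb E\,2^H\le\prod_{i<j}(1+4w_{ij}/p)\le e^{p/8}.$$

By Markov's inequality, the probability of aborting at j is at most $e^{p/8}2^{-p/4}\le(e/4)^{4n}\le N^{-2}$. Summing over the N requests completes the proof. ∎
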